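\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage{hyperref}
\usepackage{cleveref}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{con}[Def]{Conjecture}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}

\title[2-torsion points on theta divisors of Jacobians]{A weighted count of 2-torsion points on theta divisors of Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the theta divisor of a complex curve of genus $g\geq2$ contains at most $\frac g2\binom{2g}{g}$ theta characteristics, counted with multiplicities, and that equality holds exactly for hyperelliptic curves. The same curves maximize the sum of the squared multiplicities. For the count without multiplicities, Pareschi and Salvati Manni suggested that hyperelliptic curves are extremal. We confirm this among curves of genus $g\leq11$, and in every genus we raise the lower bound on the number of ineffective theta characteristics from $3^g$ to $\sqrt{2/3}\cdot12^{g/2}$.
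\end{abstract}
\maketitle

\section{Introduction}
A curve of genus $g$ has $4^g$ theta characteristics, and the number of odd ones depends only on $g$. The number of effective ones, which are the $2$-torsion points on a symmetric theta divisor of the Jacobian, does depend on the curve. For instance, a smooth plane quartic has $28$ effective theta characteristics, one for each bitangent. A hyperelliptic curve of genus three has one more, namely its pencil of degree two, and this is a double point of the theta divisor. In general the multiplicity of the theta divisor at a theta characteristic $\eta$ is $h^0(\eta)$, which is also the dimension of the space of positive harmonic spinors for the corresponding spin structure \cite{Hit}. It is natural to ask which curves give the largest count.

The same question has been studied for principally polarized abelian varieties. After first bounds in \cite{MP,APS}, Pareschi and Salvati Manni \cite{PSM} showed that at least $3^g$ of the $2$-torsion points lie outside a theta divisor, and that equality occurs only for products of elliptic curves. For irreducible theta divisors they suggested that the extremal number is the one attained by hyperelliptic Jacobians, namely $\binom{2g+1}{g}$ \cite[\S4.5]{PSM}. We know of no earlier bound for all Jacobians with a growth rate better than $3^g$. Non-hyperelliptic curves can come fairly close to hyperelliptic ones: about a quarter of the even theta characteristics of a bielliptic curve are effective \cite{Bea}.

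In this article we solve the extremal problem for theta characteristics counted with multiplicities. We prove that $\sum_\eta h^0(\eta)\leq\frac g2\binom{2g}{g}$ for every curve of genus $g\geq2$, with equality exactly for hyperelliptic curves (\Cref{thm:first}). Thus the average of $h^0(\eta)$ is at most $\sqrt{g/4\pi}$, whereas Clifford's theorem gives a bound that is linear in $g$. We also prove the sharp inequality $\sum_\eta h^0(\eta)^2\leq(g+1)2^{2g-3}$, with the same case of equality (\Cref{thm:second}). We do not settle the count without multiplicities in general. In \Cref{sec:conj} we show that hyperelliptic curves are extremal for this count when $g\leq11$, and that every curve has more than $\sqrt{2/3}\cdot12^{g/2}$ ineffective theta characteristics.

The idea is to join all theta characteristics of a curve $C$ by one irreducible surface, which parametrizes the square roots of $\omega_C(p-q)$. The theta divisor then gives a divisor on $C\times C$ whose multiplicity along the diagonal controls $\sum_\eta h^0(\eta)^2$ (\Cref{sec:divisor}). The main work is to show that this multiplicity is much smaller when $C$ is not hyperelliptic (\Cref{sec:diagonal}).

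Several ingredients have been used before. The order of vanishing of the theta function along the curve goes back to Segal and Wilson \cite{SW}, and its description by Wronskians to Birkenhake and Vanhaecke \cite{BV}. The irreducibility of a variety of square roots is used in \cite{MP}. The difference surface and the divisor classes on $C\times C$ that we consider appear in work on Seshadri constants and on nef cones of symmetric squares \cite{Kou,Laz,Deb,Cha}. Applying the Castelnuovo--Severi inequality to graphs of maps is familiar from the theorem of de Franchis, see \cite{Kan}.

\subsection{Conventions}
We work over $\C$. A curve is smooth, connected and projective, except that an irreducible curve on a surface may be singular. Divisors on surfaces have rational coefficients, and $\equiv$ denotes numerical equivalence. Unless stated otherwise, $C$ is a curve of genus $g\geq2$ with Jacobian $J$.

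\section{Preliminaries on theta characteristics}
We refer to \cite{ACGH,Mum71} for the following facts. Let $\Theta\subset\Pic^{g-1}(C)$ be the divisor of effective line bundles. Its multiplicity at $L$ is $h^0(L)$. The \emph{theta characteristics} are the line bundles $\eta$ with $\eta^2\cong\omega_C$. They form a coset of $J[2]$, and $h^0(\eta)$ is odd for exactly $2^{g-1}(2^g-1)$ of them. For $0\neq a\in J[2]$, exactly half of them satisfy $h^0(\eta)\equiv h^0(\eta\otimes a)\bmod 2$. We write
\begin{equation*}
 \mu_k(C)=\sum_{\eta}h^0(\eta)^k\qquad(k=1,2)
\end{equation*}
and denote by $N(C)$ the number of theta characteristics with $h^0(\eta)=0$. The next theorem shows in particular that $N(C)>0$.

\begin{thm}[{\cite[Theorem~1.1]{PSM}}]\label{thm:psm}
Let $A$ be a principally polarized abelian variety of dimension $n$. Every divisor that represents the polarization misses at least $3^n$ points of $A[2]$.
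\end{thm}

\subsection{Hyperelliptic curves}
If $C$ is hyperelliptic, then $N(C)=\binom{2g+1}{g}$, and for $r\geq1$ there are $\binom{2g+2}{g+1-2r}$ theta characteristics with $h^0=r$ \cite[Ch.~IIIa, \S6]{Mum84}.

\begin{lem}\label{lem:hyp}
If $C$ is hyperelliptic, then $\mu_1(C)=\frac g2\binom{2g}{g}$ and $\mu_2(C)=(g+1)2^{2g-3}$.
\end{lem}

\begin{proof}
Let $b_j=\binom{2g}{g-j}$, so that $\binom{2g+2}{g+1-2r}=b_{2r-1}+2b_{2r}+b_{2r+1}$. Collecting terms gives
\begin{equation*}
 \mu_1(C)=\sum_{j\geq1}jb_j\quad\textnormal{and}\quad
 \mu_2(C)=\frac12\sum_{j\geq1}j^2b_j+\frac12\sum_{j\geq1\textnormal{ odd}}b_j.
\end{equation*}
The first sum telescopes because $jb_j=g\binom{2g-1}{g-j}-g\binom{2g-1}{g-j-1}$. The other two sums equal $g4^{g-1}$ and $4^{g-1}$.
\end{proof}

\subsection{The order of vanishing along the curve}
Let $L\in\Pic^{g-1}(C)$ and $p\in C$. We identify a neighbourhood of $L$ with a neighbourhood of $0$ in $H^0(\omega_C)^\vee$ and let $\vartheta$ be a local equation of $\Theta$. For $q$ near $p$ let $v(q)=\int_q^p\in H^0(\omega_C)^\vee$. The following is a variant of results in \cite{SW,BV}.

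\begin{lem}\label{lem:order}
For every $\alpha\in\C$ the function $q\mapsto\vartheta(\alpha\cdot v(q))$ vanishes at $p$ to order at least $h^0(L)^2$.
\end{lem}

\begin{proof}
Since $v(p)=0$, the Taylor coefficients of this function at $p$ are polynomials in $\alpha$. It therefore suffices to treat integers $\alpha=n\geq g$. The line bundle $M=L(np)$ has $h^0(M)=n$ and $h^1(M)=0$, and the point $n\cdot v(q)$ corresponds to $M(-nq)$. The cohomology of this family of line bundles is computed by the evaluation maps $H^0(M)\to H^0(M|_{nq})$. Hence the pullback of $\Theta$ is defined by the Wronskian of $H^0(M)$. Its order at $p$ is $\sum_i(a_i-i)$, where $a_0<\cdots<a_{n-1}$ are the vanishing orders of sections of $M$ at $p$. Let $r=h^0(L)=h^0(M(-np))$. If $r>0$, then $a_{n-r}\geq n$, so each of the last $r$ summands is at least $r$.
\end{proof}

\section{A divisor on the square of the curve}\label{sec:divisor}
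\subsection{Preliminaries}
In this subsection we allow $g\geq1$. On $C\times C$ we have the diagonal $\Delta$ and the fibers $F_1=\{p\}\times C$ and $F_2=C\times\{p\}$. Letting $F=F_1+F_2$, we have $F^2=F\cdot\Delta=2$ and $\Delta^2=2-2g$. The pullbacks of the theta class under the difference map and the sum map to $J$ are
\begin{equation}\label{eq:classes}
 (g-1)F+\Delta\quad\textnormal{and}\quad(g+1)F-\Delta
\end{equation}
respectively. In particular, both classes are nef.

\begin{Def}
A divisor $D$ on $C\times C$ is \emph{balanced} if it is effective, invariant under exchanging the factors, and satisfies $D\equiv F$. We denote the coefficient of an irreducible curve $T$ in $D$ by $m(T)$, and we let $s(D)=m(\Delta)$.
\end{Def}

\begin{ex}\label{ex:pencil}
If $C\to\pp^1$ has degree $d$, then $D=\frac1d\,(C\times_{\pp^1}C)$ is balanced and $s(D)=\frac1d$.
\end{ex}

\begin{lem}\label{lem:half}
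Every balanced divisor satisfies $s(D)\leq\frac12$. If $g\geq2$ and equality holds, then $C$ is hyperelliptic.
\end{lem}

\begin{proof}
Let $s=s(D)$. Since $D-s\Delta$ is effective, we have
\begin{equation*}
 0\leq(D-s\Delta)\cdot((g+1)F-\Delta)=2g(1-2s).
\end{equation*}
If $s=\frac12$, then $D-s\Delta$ is nonzero and is contracted by the sum map. Hence $C$ carries a pencil of degree two.
\end{proof}

\begin{cor}\label{cor:cover}
Let $D$ be balanced and let $f\colon C\to C'$ be a finite map to a curve of positive genus. Then $\sum_T m(T)\,(T\cdot F_1)\leq\frac12$, where $T$ runs over the components of $C\times_{C'}C$.
\end{cor}

\begin{proof}
Let $k=\deg(f)$. The divisor $\frac1k(f\times f)_*D$ on $C'\times C'$ is balanced. Each $T$ maps to the diagonal with degree $k\,(T\cdot F_1)$. Now apply \Cref{lem:half} to $C'$.
\end{proof}

\subsection{The surface of square roots}
Consider
\begin{equation*}
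 Y=\{(p,q,L)\in C\times C\times\Pic^{g-1}(C)\mid L^2\cong\omega_C(p-q)\}
\end{equation*}
with its projections $\pi\colon Y\to C\times C$ and $\lambda\colon Y\to\Pic^{g-1}(C)$. The map $\pi$ is the pullback of the \'etale cover $L\mapsto L^2\otimes\omega_C^{-1}$ of $J$ along the difference map. The difference map is surjective on first homology, so $Y$ is smooth and irreducible. The preimage of $\Delta$ is a disjoint union of curves $\Delta_\eta\cong C$, one for each theta characteristic $\eta$. Since $N(C)>0$, the image of $\lambda$ is not contained in $\Theta$. We can thus define
\begin{equation*}
 D_C=\frac1{g-1}\left(4^{1-g}\,\pi_*\lambda^*\Theta-\Delta\right).
\end{equation*}

\begin{prop}\label{prop:DC}
The divisor $D_C$ is balanced and
\begin{equation*}
 \mu_2(C)\leq4^{g-1}\bigl(1+(g-1)\,s(D_C)\bigr).
\end{equation*}
\end{prop}

\begin{proof}
Multiplication by two multiplies the theta class by four. Thus \eqref{eq:classes} gives $4\lambda^*\Theta\equiv\pi^*((g-1)F+\Delta)$. As $\pi$ has degree $4^g$, this implies $D_C\equiv F$. By Serre duality the involution $(p,q,L)\mapsto(q,p,\omega_C\otimes L^{-1})$ preserves $\lambda^*\Theta$, so $D_C$ is symmetric.

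\Cref{lem:order} with $L=\eta$, $\alpha=\frac12$ and a general point $p$ shows that $\Delta_\eta$ has coefficient at least $h^0(\eta)^2$ in $\lambda^*\Theta$. Hence $\Delta$ has coefficient at least $\mu_2(C)$ in $\pi_*\lambda^*\Theta$. This is the claimed inequality. It also shows that $D_C$ is effective, because $\mu_2(C)\geq2^{g-1}(2^g-1)>4^{g-1}$.
\end{proof}

\begin{thm}\label{thm:second}
For every curve $C$ of genus $g\geq2$ we have
\begin{equation*}
 \sum_\eta h^0(\eta)^2\leq(g+1)2^{2g-3},
\end{equation*}
and equality holds if and only if $C$ is hyperelliptic.
\end{thm}

\begin{proof}
Combine \Cref{prop:DC} with \Cref{lem:half} and \Cref{lem:hyp}.
\end{proof}

\subsection{Trigonal curves}
A trigonal curve has a balanced divisor with $s(D)=\frac13$ by \Cref{ex:pencil}. The particular divisor $D_C$ behaves much better.

\begin{prop}\label{prop:trigonal}
If there is a map $f\colon C\to\pp^1$ of degree three, then $s(D_C)\leq\frac2{g+2}$.
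\end{prop}

\begin{proof}
Write $C\times_{\pp^1}C=\Delta+R$. Then $R\equiv3F-\Delta$, so $R\cdot F=4$ and $R\cdot\Delta=2g+4$. Either $R$ is irreducible, or $f$ is cyclic and $R$ consists of the graphs of the two generators of its Galois group. In both cases each component $T$ of $R$ meets $\Delta$.

Let $X$ be the normalization of $T$, with projections $x,y\colon X\to C$. We claim that $x^*-y^*$ is injective on $J[2]$. Let $a\in J[2]$ with $x^*a=y^*a$, and note that $f_*a=0$. If $T=R$, then applying $x_*$ gives $2a=f^*f_*a-a=-a$. If $f$ is cyclic, then $a$ is Galois invariant and $3a=f^*f_*a=0$. In both cases $a=0$.

Dually, $x_*-y_*\colon H_1(X,\Z/2)\to H_1(C,\Z/2)$ is surjective. Hence the pullback of $Y$ to $X$ is connected and $\pi^{-1}(T)$ is irreducible. This curve meets every $\Delta_\eta$, including one with $h^0(\eta)=0$, so it is not contained in $\lambda^{-1}(\Theta)$. Thus $T$ is not a component of $D_C$. With $s=s(D_C)$ we obtain
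\begin{equation*}
 0\leq(D_C-s\Delta)\cdot R=4-s(2g+4).\qedhere
\end{equation*}
\end{proof}

\section{The multiplicity of the diagonal}\label{sec:diagonal}
In this section we fix a balanced divisor $D$ and let $s=s(D)$. Our aim is to bound $s$ when $C$ has gonality at least four. For an irreducible curve $T\neq\Delta$ on $C\times C$ we let
\begin{equation*}
 \kappa(T)=\frac{T\cdot\Delta}{T\cdot F}.
\end{equation*}
Fibers have $\kappa=1$. Intersecting $D-s\Delta$ with $F$ and with $\Delta$ gives
\begin{equation}\label{eq:sums}
 \sum_{T\neq\Delta}m(T)\,(T\cdot F)=2(1-s),\qquad
 \sum_{T\neq\Delta}m(T)\,\kappa(T)\,(T\cdot F)=2+2s(g-1).
\end{equation}
So if $s$ is large, then $D$ has components with large $\kappa$. We will see that these force a map of small degree to another curve.

\subsection{Comparing two branches}
Let $X$ be a curve. On $X\times C$ let $V$ and $H$ be the classes of $\{t\}\times C$ and $X\times\{p\}$. A map $u\colon X\to C$ of degree $n_u\geq0$ has a graph $\Gamma_u$ with $\Gamma_u\cdot V=1$ and $\Gamma_u\cdot H=n_u$. For a non-constant map $x\colon X\to C$ and a divisor $U$ on $C\times C$ we write $U_x=(x\times\id)^*U$. Then
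\begin{equation*}
 D_x\equiv n_xV+H,\qquad D_x\cdot V=1,\qquad D_x\cdot H=n_x.
\end{equation*}
Passing to a finite cover of $X$, we always assume that the components of $D_x$ are vertical fibers or graphs, for each of the finitely many maps $x$ under consideration.

We write $m(x,u)$ for the coefficient in $D$ of the image of $(x,u)\colon X\to C\times C$. This is also the coefficient of $\Gamma_u$ in $D_x$. We have $m(x,x)=s$, and $m(x,y)=m(y,x)$ for non-constant $x$ and $y$. If $x\neq y$ and $T$ is the image of $(x,y)$, then the projection formula gives
\begin{equation}\label{eq:kappa}
 \Gamma_x\cdot\Gamma_y=\kappa(T)\,(n_x+n_y).
\end{equation}

\begin{lem}\label{lem:key}
Let $x\neq y$ be non-constant maps and let $T$ be the image of $(x,y)$. Let $E$ be the coefficientwise minimum of $D_x$ and $D_y$. For $u\colon X\to C$ let $\ell_u=\max\{0,m(x,u)-m(y,u)\}$. Then
\begin{equation*}
 \kappa(T)\sum_u\ell_u^2\leq(1-E\cdot V)\left(1-\frac{2\,E\cdot H}{n_x+n_y}\right),
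\end{equation*}
and both factors on the right are nonnegative.
\end{lem}

\begin{proof}
The divisors $A=D_x-E$ and $B=D_y-E$ are effective and have no common component. We estimate $A\cdot B$ from both sides. We have $A-B\equiv(n_x-n_y)V$, and the Castelnuovo--Severi inequality \cite[Ex.~V.1.9]{Har} says that $A^2\leq2(A\cdot V)(A\cdot H)$. Hence
\begin{align*}
 A\cdot B&=A^2-(n_x-n_y)(A\cdot V)\\
 &\leq(A\cdot V)(A\cdot H+B\cdot H)=(1-E\cdot V)(n_x+n_y-2\,E\cdot H).
\end{align*}
Both factors are nonnegative because $V$ and $H$ are nef. By \eqref{eq:kappa} it remains to show that $A\cdot B\geq(\Gamma_x\cdot\Gamma_y)\sum_u\ell_u^2$.

For $c>0$ let $U^c$ be the reduced sum of the components of $D$ that have coefficient greater than $c$ and are not of the form $\{p\}\times C$. Then $U^c_x$ and $U^c_y$ are reduced sums of graphs. Write $U^c_x=E^c+A^c$ and $U^c_y=E^c+B^c$, where $E^c$ is the common part. The non-vertical part of $B$ equals $\int_0^\infty B^c\,dc$. We claim that
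\begin{equation}\label{eq:level}
 \Gamma_u\cdot B^c\geq\Gamma_x\cdot\Gamma_y\quad\textnormal{for every component $\Gamma_u$ of $A^c$.}
\end{equation}
Indeed, let $t_0\in X$ be a point over which $\Gamma_x$ and $\Gamma_y$ meet with multiplicity $k$, and let $t$ be a local parameter at $t_0$. Take a local equation of $U^c$ at $(x(t_0),u(t_0))$. Its pullbacks along $x\times\id$ and $y\times\id$ lie in the local ring of $X\times C$ at $(t_0,u(t_0))$ and are congruent modulo $t^k$. They have the form $\varepsilon\alpha$ and $\varepsilon\beta$, where $\varepsilon,\alpha,\beta$ are local equations of $E^c,A^c,B^c$. The prime element $t$ does not divide $\varepsilon$, so $t^k$ divides $\alpha-\beta$. Since $\alpha$ vanishes on $\Gamma_u$, the restriction of $\beta$ to $\Gamma_u$ vanishes at $t_0$ to order at least $k$. Summing over all $t_0$ proves \eqref{eq:level}.

If $\ell_u>0$, then $\Gamma_u$ is not a component of $B$, and it is a component of $A^c$ whenever $m(y,u)<c<m(x,u)$. Integrating \eqref{eq:level} therefore gives $\Gamma_u\cdot B\geq\ell_u\,(\Gamma_x\cdot\Gamma_y)$. As $\ell_u$ is the coefficient of $\Gamma_u$ in $A$, the lemma follows.
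\end{proof}

\begin{cor}\label{cor:key}
Let $x,y,T$ be as in \Cref{lem:key} and let $a=\min\{m(T),s\}$.
\begin{enumerate}[(i)]
 \item We have $\kappa(T)\,(s-a)^2\leq(1-2a)^2$.
 \item Let $z\neq x,y$ be a map with $m(x,z)\geq a$ and $2n_z\geq n_x+n_y$, and let $c=\min\{a,m(y,z)\}$. Then $1-2a-c\geq0$ and
 \begin{equation*}
  \kappa(T)\left((s-a)^2+(a-c)^2\right)\leq(1-2a-c)^2.
 \end{equation*}
\end{enumerate}
\end{cor}

\begin{proof}
We have $\ell_x=s-a$ and $E\geq a\Gamma_x+a\Gamma_y$. Hence both factors in \Cref{lem:key} are at most $1-2a$. In (ii) we have moreover $\ell_z\geq a-c$ and $E\geq a\Gamma_x+a\Gamma_y+c\Gamma_z$, so both factors are at most $1-2a-c$.
\end{proof}

\subsection{Curves of gonality at least four}
For $2\leq\tau<4$ we define
\begin{equation*}
 K(\tau)=\begin{cases}\tau^2+(\tau-2)^2&\textnormal{if }\tau\leq3,\\[2pt]
 10/(4-\tau)^2&\textnormal{if }\tau\geq3,\end{cases}
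 \qquad K_1(\tau)=\frac{16}{(4-\tau)^2}.
\end{equation*}
We have $4\leq K(\tau)\leq K_1(\tau)$. For $\tau=2+e\leq3$ this follows from $K_1(\tau)\geq4+4e+3e^2$ and $K(\tau)=4+4e+2e^2$.

\begin{lem}\label{lem:involution}
Let $C$ have gonality at least four and let $s=\frac1\tau$ with $2\leq\tau<4$. Then at most one component $T\neq\Delta$ of $D$ satisfies $\kappa(T)>K(\tau)$, and such a component is the graph of an involution.
\end{lem}

\begin{proof}
Let $\mathcal S$ be the set of these components. It contains no fiber and is stable under the exchange of factors $T\mapsto T^t$. It thus suffices to show that $\sum_{T\in\mathcal S}T\cdot F_1\leq1$. Assume that this sum is at least two.

We first choose distinct non-constant maps $x,y,z\colon X\to C$ such that the image $T$ of $(x,y)$ lies in $\mathcal S$, $m(x,z)\geq m(T)$ and $2n_z\geq n_x+n_y$. Start with any non-constant $x$. If some $T\in\mathcal S$ has $T\cdot F_1>T\cdot F_2$, choose $y$ and $z$ so that $(x,y)$ and $(x,z)$ have images $T$ and $T^t$. Then $n_y<n_x<n_z$ and $m(x,z)=m(T)$. Otherwise both projections of each $T\in\mathcal S$ have the same degree. By our assumption there are $y\neq z$ such that $(x,y)$ and $(x,z)$ have images in $\mathcal S$. Then $n_x=n_y=n_z$, and we may assume that $m(x,y)\leq m(x,z)$.

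Let $0\leq c\leq a\leq s$ be as in \Cref{cor:key} and let $\rho=\sqrt{(s-a)^2+(a-c)^2}$. We claim that
\begin{equation}\label{eq:heavy}
 s+2a+c>1.
\end{equation}
First let $\tau\leq3$. By the Cauchy--Schwarz inequality,
\begin{equation*}
 0\leq1-2a-c=\tau(s-a)+(\tau-2)(a-c)+(\tau-3)c\leq\sqrt{K(\tau)}\,\rho.
\end{equation*}
Since $\kappa(T)>K(\tau)$, \Cref{cor:key}(ii) forces $\rho=0$. Then $s+2a+c=4s>1$. Now let $\tau\geq3$ and suppose that \eqref{eq:heavy} fails. Then $l=3(s-a)+(a-c)$ satisfies $l\geq4s-1>0$. Hence $\rho>0$ and
\begin{equation*}
 0\leq1-2a-c=l+(1-3s)\leq l+\frac{1-3s}{4s-1}\,l=\frac{l}{4-\tau}\leq\sqrt{K(\tau)}\,\rho.
\end{equation*}
This contradicts \Cref{cor:key}(ii), and \eqref{eq:heavy} is proved.

From $D_x\cdot V=1$ we get $s+2a\leq1$, so $c>0$. Let $Z$ be the reduced sum of the components of $D$ that have coefficient at least $c$ and are not of the form $\{p\}\times C$. Each of $Z_x$, $Z_y$ and $Z_z$ contains $\Gamma_x+\Gamma_y+\Gamma_z$. A fourth graph in $Z_x$ would give $D_x\cdot V\geq s+2a+c>1$. Hence $Z\cdot F_1=3$ and
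\begin{equation*}
 Z_x=Z_y=Z_z=\Gamma_x+\Gamma_y+\Gamma_z.
\end{equation*}
Sending $p$ to the fiber $Z(p)$ defines a map $C\to\operatorname{Sym}^3(C)$. Since $p\in Z(p)$, its fibers have at most three points. The induced map $f\colon C\to C'$ to the normalization of its image therefore has degree at most three, and $f\circ x=f\circ y=f\circ z$. By our assumption on the gonality, $C'$ has positive genus. \Cref{cor:cover} now gives
\begin{equation*}
 s+2a\leq m(x,x)+m(x,y)+m(x,z)\leq\tfrac12.
\end{equation*}
As $c\leq s\leq\frac12$, this contradicts \eqref{eq:heavy}.
\end{proof}

\begin{thm}\label{thm:gap}
Let $C$ have gonality at least four and let $D$ be a balanced divisor with $s(D)=\frac1\tau$, where $2\leq\tau<4$. Then
\begin{equation*}
 g\leq G(\tau):=1-\tau+\frac\tau2K(\tau)+\left(\frac\tau2-1\right)K_1(\tau).
\end{equation*}
\end{thm}

\begin{proof}
We abbreviate $K=K(\tau)$ and $K_1=K_1(\tau)$. Suppose that $D$ has a component $T\neq\Delta$ with $\kappa(T)>K$. By \Cref{lem:involution} it is unique and is the graph of an involution. The quotient of $C$ by this involution has positive genus, so $m(T)\leq\frac12-s<s$ by \Cref{cor:cover}. The function $a\mapsto\frac{1-2a}{s-a}$ is nondecreasing for $a<s$ and takes the value $\frac4{4-\tau}$ at $a=\frac12-s$. Thus \Cref{cor:key}(i) gives $\kappa(T)\leq K_1$. Whether or not such a component exists, \eqref{eq:sums} now implies
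\begin{equation*}
 1+s(g-1)\leq K(1-s)+(K_1-K)\left(\tfrac12-s\right)=\tfrac12K+\left(\tfrac12-s\right)K_1.
\end{equation*}
Multiplying by $\tau$ gives the claim.
\end{proof}

\begin{rem}
\Cref{thm:gap} shows that $s(D)\leq\frac14+o(1)$ as $g\to\infty$ for curves of gonality at least four. The constant $\frac14$ is optimal by \Cref{ex:pencil}.
\end{rem}

We will use the following values. The last row gives upper bounds for $G(\tau_g)$.
\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccccc}
 g&5,6&7,8,9&10&11\textnormal{--}14&15\textnormal{--}21&22\textnormal{--}27&28\textnormal{--}31&\geq32\\\hline
 \tau_g&\frac{11}5&\frac{12}5&\frac52&\frac{21}8&\frac{14}5&3&\frac{31}{10}&\frac{22}7\\
 G(\tau_g)&4.67&6.96&8.41&10.58&14.52&21&27.9&31.70
\end{array}
\end{equation*}

\begin{cor}\label{cor:table}
If $C$ is not hyperelliptic and $g\geq5$, then $s(D_C)<1/\tau_g$.
\end{cor}

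\begin{proof}
If $C$ is trigonal, then $s(D_C)\leq\frac27<\frac7{22}$ by \Cref{prop:trigonal}. Let $C$ have gonality at least four and suppose that $s(D_C)\geq1/\tau_g$. Then a convex combination $D$ of $D_C$ and $F_1+F_2$ is balanced with $s(D)=1/\tau_g$. Since $G(\tau_g)<g$, this contradicts \Cref{thm:gap}.
\end{proof}

\section{The count with multiplicities}
We can now prove our main result.

\begin{thm}\label{thm:first}
For every curve $C$ of genus $g\geq2$ we have
\begin{equation*}
 \sum_\eta h^0(\eta)\leq\frac g2\binom{2g}{g},
\end{equation*}
and equality holds if and only if $C$ is hyperelliptic.
\end{thm}

\begin{proof}
By \Cref{lem:hyp} it suffices to prove the strict inequality for non-hyperelliptic $C$. Let
\begin{equation*}
 b=(g-1)\,s(D_C),\qquad r=4^{-g}\mu_1(C),\qquad w_g=4^{-g}\binom{2g}{g}.
\end{equation*}
We have to show that $2r<gw_g$. By \Cref{prop:DC} the average of $h^0(\eta)^2$ is at most $\frac14(1+b)$.

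If $g=3$ or $g=4$, then $C$ is trigonal. \Cref{prop:trigonal} gives $\mu_1(C)\leq\mu_2(C)\leq4^{g-1}\frac{3g}{g+2}$. These bounds are $28.8$ and $128$, which are less than $30$ and $140$ respectively.

Let $5\leq g\leq27$. For an integer $n\geq0$ we have $2n\leq n^2$ if $n$ is even and $2n\leq n^2+1$ if $n$ is odd. Fewer than half of the theta characteristics are odd, so $8r<3+b$. It thus suffices to show that $3+b\leq4gw_g$. By \Cref{cor:table} we have $b<(g-1)/\tau$ with $\tau=\frac{11}5,\frac52,\frac{14}5,3$ on the intervals $[5,9]$, $[10,14]$, $[15,21]$, $[22,27]$ respectively. The sequence $gw_g$ is concave, because its differences $(g+1)w_{g+1}-gw_g=\frac12w_g$ decrease. Hence we only need to check the endpoints. In the following table the second row is rounded up and the third row is rounded down.
\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|cc|cc|cc}
 g&5&9&10&14&15&21&22&27\\\hline
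 3+\frac{g-1}\tau&4.82&6.64&6.6&8.2&8&10.15&10&11.667\\
 4gw_g&4.92&6.67&7.04&8.36&8.66&10.28&10.52&11.672
\end{array}
\end{equation*}

Finally, let $g\geq28$. The proportion of even theta characteristics is $p=\frac12(1+2^{-g})$. If $d$ is the distance from $r$ to the nearest even integer, then $1-d$ is the distance to the nearest odd integer. The variance of $h^0(\eta)$ is therefore at least
\begin{equation*}
 pd^2+(1-p)(1-d)^2\geq p(1-p)=\tfrac14(1-4^{-g}).
\end{equation*}
This implies $4r^2\leq b+4^{-g}$. On the other hand, Wallis' inequality $w_g^2>1/(\pi(g+\frac12))$ gives $g^2w_g^2>(g-\frac12)/\pi$. By \Cref{cor:table} we have $b<(g-1)/3.1$ for $28\leq g\leq31$ and $b<(g-1)/\pi$ for $g\geq32$. In both cases $b+0.03<(g-\frac12)/\pi$. Hence $4r^2<g^2w_g^2$.
\end{proof}

\begin{ex}
A hyperelliptic curve of genus five has $495$ theta characteristics with $h^0=1$, another $66$ with $h^0=2$, and one with $h^0=3$. Thus $\mu_1=630=\frac52\binom{10}5$ and $\mu_2=768=6\cdot2^7$. For a general curve of genus five both sums equal $496$.
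\end{ex}

\begin{rem}
By \Cref{prop:trigonal} and \Cref{thm:gap}, non-hyperelliptic curves satisfy $\mu_2(C)\leq(\frac1{16}+o(1))\,g4^g$. Hence $\mu_1(C)$ is at most $\frac{\sqrt\pi}2+o(1)$ times the hyperelliptic value, where $\frac{\sqrt\pi}2\approx0.886$.
\end{rem}

\section{A conjectural count without multiplicities}\label{sec:conj}
For theta characteristics, the suggestion in \cite[\S4.5]{PSM} leads to the following statement, to which we have added the case of equality.

\begin{con}\label{con:main}
Every curve $C$ of genus $g\geq2$ satisfies $N(C)\geq\binom{2g+1}{g}$, with equality only if $C$ is hyperelliptic.
\end{con}

This does not follow from \Cref{thm:first}, and we cannot prove it for all curves of any genus $g\geq12$. We end with some special cases and a general lower bound.

\begin{prop}
\Cref{con:main} holds if $g\leq11$, and it holds for trigonal curves of every genus.
\end{prop}

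\begin{proof}
Let $C$ be non-hyperelliptic and let $e$ be the number of its effective even theta characteristics. We have to show that $e<e_g:=2^{g-1}(2^g+1)-\binom{2g+1}{g}$. Each of these theta characteristics contributes at least $4$ to $\mu_2(C)$, and each odd one contributes at least $1$. With $b=(g-1)\,s(D_C)$, \Cref{prop:DC} therefore gives
\begin{equation*}
 e\leq4^{g-2}(b-1)+2^{g-3}.
\end{equation*}
Using \Cref{prop:trigonal} for $g=3,4$ and \Cref{cor:table} for $g\geq5$, we obtain the following bounds.
\begin{equation*}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccccccc}
 g&3&4&5&6&7&8&9&10&11\\\hline
 e\leq&0&2&56&333&1552&7882&38293&170521&736755\\
 e_g&1&10&66&364&1821&8586&38950&172084&746098
\end{array}
\end{equation*}
If $C$ is trigonal, then $b<2$, so $e<4^{g-2}+2^{g-3}$. For $g\geq6$ this is less than $e_g$, because $4^{-g}\binom{2g+1}{g}$ is decreasing and is less than $\frac7{16}$ at $g=6$.
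\end{proof}

Our last result combines \Cref{thm:psm} with the relation between the theta characteristics of a curve and those of its Prym varieties. This relation underlies the Schottky--Jung identities \cite{FR,Mum74}.

\begin{thm}
Every curve $C$ of genus $g\geq2$ satisfies
\begin{equation*}
 N(C)\,(N(C)-1)\geq2\cdot3^{g-1}(4^g-1).
\end{equation*}
In particular $N(C)>\sqrt{2/3}\cdot12^{g/2}$.
\end{thm}

\begin{proof}
Let $0\neq a\in J[2]$, let $f\colon\tilde C\to C$ be the associated \'etale double cover and let $P$ be its Prym variety, which has dimension $g-1$. By \cite{Mum74}, the line bundles on $\tilde C$ with norm $\omega_C$ and even $h^0$ form a translate $P^+$ of $P$. The effective ones form a divisor $\Xi\subset P^+$ that represents the principal polarization.

For a theta characteristic $\eta$ on $C$, the bundle $f^*\eta$ has norm $\omega_C$ and satisfies $h^0(f^*\eta)=h^0(\eta)+h^0(\eta\otimes a)$. So it lies in $P^+$ for exactly half of all $\eta$. Since the kernel of $f^*$ is $\{0,a\}$, we obtain $4^{g-1}$ points of $P^+$. Their differences are $2$-torsion, so they form a coset of $P[2]$. By \Cref{thm:psm} at least $3^{g-1}$ of them lie outside $\Xi$. Hence there are at least $2\cdot3^{g-1}$ theta characteristics $\eta$ such that both $\eta$ and $\eta\otimes a$ are ineffective.

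Summing over all $a\neq0$ counts the ordered pairs of distinct ineffective theta characteristics, and this gives the first inequality. The second follows because $N(C)\geq3^g>2\cdot3^{g-1}$.
\end{proof}

\end{document}
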